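\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\shc}{shc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\M}{\mathcal{M}_\beta}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rb}{\mathrm{r}_\beta}

\begin{document}

\title{Finite--Volume Corrections to the Pressure\\ of the BCS--Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
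\maketitle

\begin{abstract}
The pressure of the BCS--Hubbard model on $N$ sites is known to have the same limit as that of an approximating Hamiltonian. We express it through the approximating Hamiltonian up to an error $o(1/N)$. The result holds for any summable hopping and any one--site interaction, at all temperatures including zero, and also at critical points and at phase coexistence. No gap, clustering or smallness is assumed. The formula consists of an integral over static values of the order parameter and the determinant of the random phase approximation. We also show that the error of the approximating Hamiltonian method is $O(N^{-1}\ln N)$, which is optimal. In the strong coupling limit the partition function is asymptotic to $CN^{\alpha}e^{\beta N\p}$, with explicit $C$ and $\alpha\in\{0,1/2,2/3\}$. This gives the limit of the specific heat, the fluctuations of the condensate, and the limiting Gibbs state at first order transitions.\\[1.3ex]
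{\small\textit{Keywords:} Superconductivity -- Hubbard model -- Approximating Hamiltonian -- Random phase approximation -- Finite size corrections}
\end{abstract}

\section{Introduction}

The BCS theory of 1957 describes a superconductor by a Hamiltonian in which electron pairs scatter with an amplitude inversely proportional to the volume. Its thermodynamics is computed by replacing the averaged pair field by a complex number. Since the sixties this replacement has been justified for larger and larger classes of models, as far as the leading order in the volume is concerned. The leading order does not determine the fluctuations of the condensate, nor the weights of coexisting phases. For these one needs the partition function up to a factor $1+o(1)$, which is the subject of this paper.

Let $\Lambda_N=\{-L,\dots,L\}^d$ be a box with $N$ sites. Let $a_{x,\alpha}$ annihilate a fermion of spin $\alpha\in\{\uparrow,\downarrow\}$ at $x$, and put $n_{x,\alpha}=a^*_{x,\alpha}a_{x,\alpha}$ and $n_x=n_{x,\uparrow}+n_{x,\downarrow}$. The BCS--Hubbard Hamiltonian is
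\begin{equation}\label{H}
\mathrm H_N:=T_N-\frac{\gamma}{N}B^*B,\qquad B:=\sum_{x\in\Lambda_N}a_{x,\downarrow}a_{x,\uparrow},
\end{equation}
where
\[
T_N:=\sum_{x,y\in\Lambda_N,\,\alpha}\varepsilon(x-y)a^*_{y,\alpha}a_{x,\alpha}
+\sum_{x\in\Lambda_N}\big(2\lambda n_{x,\uparrow}n_{x,\downarrow}-\mu n_x-h(n_{x,\uparrow}-n_{x,\downarrow})\big).
\]
Here $\gamma>0$ and $\mu,\lambda,h\in\mathbb R$, and $\varepsilon\in\ell^1(\mathbb Z^d)$ satisfies $\varepsilon(-x)=\overline{\varepsilon(x)}$. The case $\varepsilon=0$ is the strong coupling limit. The approximating Hamiltonian, with its constant term included, is
\[
H_N(c):=T_N-\gamma(cB^*+\bar cB)+\gamma N|c|^2,\qquad c\in\mathbb C.
\]
We compare three partition functions at inverse temperature $\beta$:
\begin{equation}\label{Z}
Z_N:=\Tr e^{-\beta\mathrm H_N},\quad
Z_N^{\mf}:=\max_{c}\Tr e^{-\beta H_N(c)},\quad
Z_N^{\st}:=\frac{\beta\gamma N}{\pi}\int_{\mathbb C}\Tr e^{-\beta H_N(c)}\,d^2c .
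\end{equation}
Their logarithms divided by $\beta N$ are the pressures $\p_N$, $\p_N^{\mf}$ and $\p_N^{\st}$.

The main theorem of Bru and de Siqueira Pedra \cite[Theorem 2.1]{BP} says that $\p_N-\p_N^{\mf}\to0$ for $\varepsilon=0$, and they derive the phase diagram from it. Their memoir \cite{BP2} treats general translation invariant models, and \cite{BPL} gives an abstract version. These results concern the limit only. The approximating Hamiltonian method of Bogoliubov Jr.\ \cite{Bog} also covers (\ref{H}) and bounds the error by a fractional power of $1/N$; see \cite{BT} for the inequalities involved. Recently, Hainzl and Panza \cite{HP} proved that the ground state energy of a reduced BCS Hamiltonian, without Hubbard term, differs from the BCS energy by $O(1)$.

The form of the next term is well known in physics. The quantity $Z_N^{\st}$ is the static path approximation \cite{MSD}. A formal Gaussian expansion in time--dependent fields corrects it by the determinant of the random phase approximation (RPA) \cite{PBB,AA}. For the integrable pairing model at zero temperature, the corresponding expansion was derived from the Richardson equations \cite{Ri,YBA}. Rigorous RPA formulae for the ground state energy are known in a different setting, the mean--field Fermi gas \cite{BNPSS,CHN}. In all these works the reference Hamiltonian is quadratic. Ours is a Hubbard model in a pairing field, whose correlations are not under control. Nevertheless we prove the following.

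\begin{itemize}
\item $\p_N-\p_N^{\st}=O(1/N)$, with an explicit constant that is independent of the temperature. Consequently $\p_N-\p_N^{\mf}=O(N^{-1}\ln N)$. At positive temperature this order is attained in every superconducting phase.
\item The coefficient of $1/N$ in $\p_N-\p_N^{\st}$ is given by the RPA determinant, for all parameters and all $\beta\in(0,\infty]$. If several phases coexist, each is weighted by its own determinant.
\item For $\varepsilon=0$ the asymptotics of $Z_N$ is explicit at every point of the phase diagram. This answers three questions left open in \cite{BP}: the limit of the specific heat, the fluctuations of the condensate density, and the limit of the Gibbs states at a first order transition.
\end{itemize}

The proof interpolates between $Z_N^{\st}$ and $Z_N$. The derivative along the interpolation involves only expectations of commutators. These are space averages of quasi--local observables, so they can be computed in the limit without any decay of correlations.

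Section \ref{S2} states the general results and Section \ref{S3} their consequences at strong coupling. Section \ref{S4} contains remarks. The proofs are in Sections \ref{S5} and \ref{S6}, and Section \ref{S7} is an appendix with a trace estimate.

\section{Grand--canonical pressure in finite volume}\label{S2}

\subsection{Bounds uniform in the temperature}

Since $H_N(c)-\mathrm H_N=\frac\gamma N(B-Nc)^*(B-Nc)\ge0$, one always has $\p_N\ge\p_N^{\mf}$. Put
\[
\Theta:=\big\{\gamma^2+2\gamma(|\mu-\lambda|+\|\varepsilon\|_1)\big\}^{1/2}.
\]

\begin{theorem}[Optimal error of the approximating Hamiltonian]\label{T1}\mbox{}\newline
Let $c_N$ be a maximizer in (\ref{Z}). For all $N$, all $\beta\in(0,\infty)$ and all values of the other parameters,
\begin{gather}
-\frac\gamma2\le N(\p_N-\p_N^{\st})\le\frac\gamma2+\Theta,\label{T1a}\\
\frac1\beta\ln\Big(1+|c_N|\sqrt{\pi\beta\gamma N}\Big)\le N(\p_N^{\st}-\p_N^{\mf})\le\frac2\beta\ln\Big(1+\tfrac12\sqrt{\beta\gamma N}\Big).\label{T1b}
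\end{gather}
\end{theorem}

Thus, at fixed $\beta$, the difference $\p_N-\p_N^{\mf}$ has the exact order $N^{-1}\ln N$ whenever $\liminf|c_N|>0$. Let $E_N$ be the lowest eigenvalue of $\mathrm H_N$, and let $E_N^{\mf}$ be the minimum over $c$ of the lowest eigenvalue of $H_N(c)$. Letting $\beta\to\infty$ gives $0\le E_N^{\mf}-E_N\le\gamma/2+\Theta$.

\subsection{The correction of order $1/N$}

Let $\mathcal U$ be the CAR algebra of $\mathbb Z^d$, with local subalgebras $\mathcal U_X$. Let $\mathcal T$ be the set of even translation invariant states. It is compact and metrizable in the weak$^*$ topology.

An \emph{interaction} is a translation covariant family of even self--adjoint elements $\Phi_X\in\mathcal U_X$, indexed by the finite non--empty sets $X$, such that $\Phi_X=0$ for $|X|$ large and $\sum_{X\ni0}\|\Phi_X\|<\infty$. We write
\[
\Phi^{(N)}:=\sum_{X\subset\Lambda_N}\Phi_X,\qquad
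\omega(\Phi):=\lim_{N\to\infty}\frac{\omega(\Phi^{(N)})}{N}=\sum_{X\ni0}\frac{\omega(\Phi_X)}{|X|}\quad(\omega\in\mathcal T).
\]
A \emph{macroscopic observable} is a sequence $F=P_N(\Phi_1^{(N)}/N,\dots,\Phi_k^{(N)}/N)$. Here $\Phi_1,\dots,\Phi_k$ are interactions, and the $P_N$ are non--commutative polynomials of bounded degree whose coefficients converge to those of a polynomial $P$. The polynomials are part of the data, and $F$ is called self--adjoint if they are. The \emph{symbol} of $F$ is
\[
\hat F(\omega):=P(\omega(\Phi_1),\dots,\omega(\Phi_k)).
\]
Symbols are dense in $C(\mathcal T)$ by the Stone--Weierstrass theorem. For self--adjoint $F$, we write $Z_N[F]$, $Z_N^{\st}[F]$, $\p_N[F]$, $\p_N^{\st}[F]$ when $F$ is added to the Hamiltonians in (\ref{Z}).

Introduce the pair fields
\[
A_1:=\sqrt{\gamma/2}\,(B^*+B),\qquad A_2:=i\sqrt{\gamma/2}\,(B^*-B).
\]
Let $\ft,\fa_1,\fa_2$ be the interactions with $\ft^{(N)}=T_N$ and $\fa_j^{(N)}=A_j$. For $\omega\in\mathcal T$ let $c_\omega:=\omega(a_{0,\downarrow}a_{0,\uparrow})$, and let $\tilde S(\omega)$ be the entropy per site. For $\beta\in(0,\infty]$ we denote by $\M$ the compact set of minimizers of the lower semicontinuous functional
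\[
\fg(\omega):=\omega(\ft)-\gamma|c_\omega|^2-\beta^{-1}\tilde S(\omega).
\]
Its elements are the translation invariant equilibrium (or ground) states of the approximating Hamiltonian, at an optimal $c$, which solve the gap equation $c_\omega=c$; compare \cite{BP2}.

The linear response of $\omega\in\M$ is described by the real $2\times2$ matrices
\begin{equation}\label{phi}
\phi_\omega(t)_{jk}:=\lim_{N\to\infty}\frac iN\,\omega\big([e^{itH_N(c_\omega)}A_je^{-itH_N(c_\omega)},A_k]\big),
\qquad\chi_\omega(\nu):=\int_0^\infty e^{-\nu t}\phi_\omega(t)\,dt,
\end{equation}
where $\nu>0$. Define measures on $(0,\infty)$ by $\kappa_\beta:=\beta^{-1}\sum_{n\ge1}\delta_{2\pi n/\beta}$ for $\beta<\infty$ and $\kappa_\infty(d\nu):=d\nu/2\pi$. The \emph{correlation energy} of $\omega$ is
\begin{equation}\label{Ec}
\Ec_\beta(\omega):=\frac\gamma2\big(1-\omega(n_0)\big)+\int\ln\det\big(1-\chi_\omega(\nu)\big)\,\kappa_\beta(d\nu).
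\end{equation}

In the rest of this section the parameters in (\ref{Z}) may depend on $N$, provided that
\begin{equation}\label{par}
(\beta_N,\mu_N,\lambda_N,\gamma_N,h_N)\to(\beta,\mu,\lambda,\gamma,h),\qquad\beta\in(0,\infty],\quad\gamma>0 .
\end{equation}
The objects $\M$, $\chi_\omega$ and $\Ec_\beta$ always refer to the limiting values. Our main result is the following.

\begin{theorem}[Pressure up to $o(1/N)$]\label{T2}\mbox{}\newline
(i) For every $\omega\in\M$ the limit and the integral in (\ref{phi}) exist, and $0<\det(1-\chi_\omega(\nu))\le1$ for all $\nu>0$. The function $\Ec_\beta$ is finite and continuous on $\M$.\newline
(ii) For all self--adjoint macroscopic observables $F$ and $F'$,
\[
\limsup_{N\to\infty}N\,\big|\p_N[F']-\p_N^{\st}[F]\big|\le\max_{\M}\big|\hat F'+\Ec_\beta-\hat F\big| .
\]
\end{theorem}

The right side can be made arbitrarily small by the choice of $F$. So the static approximation becomes exact at order $1/N$ once the correlation energy is added to $H_N(c)$. A gauge transformation conjugates $\chi_\omega$ by a rotation and leaves $\Ec_\beta$ unchanged. Taking $F'=0$ and $F$ constant gives the simplest case.

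\begin{corollary}[A single phase]\label{C1}\mbox{}\newline
Suppose that $\Ec_\beta$ is constant on $\M$, as is the case if $\M$ is one gauge orbit. Then
\[
\p_N=\p_N^{\st}-\Ec_\beta/N+o(1/N).
\]
If this hypothesis holds for $\beta=\infty$, then $E_N=E_N^{\mf}+\Ec_\infty+o(1)$.
\end{corollary}

The last statement follows from (\ref{T1b}) by taking $\beta_N=N^2$.

To describe coexistence, we say that states $\rho_N$ on $\mathcal U_{\Lambda_N}$ have the \emph{phase distribution} $\fm$ if $\fm$ is a probability measure on $\mathcal T$ and $\rho_N(F)\to\int\hat F\,d\fm$ for all macroscopic $F$. Every sequence of states has a subsequence with a phase distribution (Lemma \ref{L3}). Let $\omega_N$ be the Gibbs state of $\mathrm H_N$. Let $\omega_N^{\st}$ be the state with density matrix proportional to $\int e^{-\beta H_N(c)}d^2c$.

\begin{corollary}[Partition function and weights of the phases]\label{C2}\mbox{}\newline
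Let $\beta<\infty$, and take any subsequence along which $\omega_N^{\st}$ has a phase distribution $\fm^{\st}$. Then $\fm^{\st}(\M)=1$ and, along this subsequence,
\[
\frac{Z_N}{Z_N^{\st}}\to\int e^{-\beta\Ec_\beta}\,d\fm^{\st}
=\int e^{\beta\gamma(\omega(n_0)-1)/2}\prod_{n\ge1}\det\big(1-\chi_\omega(2\pi n/\beta)\big)^{-1}\,\fm^{\st}(d\omega).
\]
Moreover, $\omega_N$ has a phase distribution, and it is proportional to $e^{-\beta\Ec_\beta}\fm^{\st}$.
\end{corollary}

\section{Phase diagram of the strong coupling model}\label{S3}

In this section $\varepsilon=0$, $\beta<\infty$, and the parameters are fixed. As in \cite{BP}, put
\[
g_r:=\{(\mu-\lambda)^2+\gamma^2r\}^{1/2},\qquad
f(r):=-\gamma r+\beta^{-1}\ln\{\cosh(\beta h)+e^{-\beta\lambda}\cosh(\beta g_r)\}.
\]
Then $\p_N^{\mf}=\p:=\beta^{-1}\ln2+\mu+\max_{r\ge0}f(r)$. Let $\rb$ be the \emph{largest} maximizer of $f$. We abbreviate $b:=e^{\beta\lambda}\cosh(\beta h)$ and $\shc x:=x^{-1}\sinh x$, with $\shc0:=1$.

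\subsection{Asymptotics of the partition function}

\begin{theorem}[Partition function at strong coupling]\label{T3}\mbox{}\newline
(i) If $\rb>0$, then $f''(\rb)<0$ and
\[
Z_N\sim\gamma\,e^{\beta(\mu-\lambda)}\shc(\beta g_{\rb})\Big(\frac{2\pi\beta N}{|f''(\rb)|}\Big)^{1/2}e^{\beta N\p}.
\]
(ii) If $\rb=0$, the least $k\ge1$ with $f^{(k)}(0)\ne0$ is $1$, $2$ or $3$, and
\[
Z_N\sim\gamma\,e^{\beta\eta}\frac{\shc(\beta(\mu-\lambda))}{\shc(\beta(\mu-\lambda-\eta))}\,
\Gamma\Big(1+\frac1k\Big)\Big(\frac{k!}{|f^{(k)}(0)|}\Big)^{1/k}(\beta N)^{1-1/k}e^{\beta N\p},
\]
where $\eta:=\frac\gamma2\sinh(\beta(\mu-\lambda))/\{b+\cosh(\beta(\mu-\lambda))\}$.
\end{theorem}

Case (i) includes the first order transitions. The values $k=1,2,3$ correspond to the normal phase, to second order transitions and to tricritical points. All of them occur. For instance, if $\mu=\lambda$ and $h=0$, then $k=2$ for $(\beta\gamma,b)=(4,1)$ and $k=3$ for $(\beta\gamma,b)=(6,2)$.

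\subsection{Gibbs states, specific heat and fluctuations}

Let $\omega_c\in\mathcal T$ be the product state whose restrictions are the Gibbs states of $H_N(c)$. At a first order transition, \cite[Theorem 6.15]{BP} shows that the limit points of $\omega_N$ are mixtures of the normal and the superconducting phase, with undetermined weights. In fact the normal phase has weight zero.

\begin{corollary}[Limit of the Gibbs states]\label{C3}\mbox{}\newline
For all parameters, critical or not, $\omega_N$ converges on local observables to
\[
\frac1{2\pi}\int_0^{2\pi}\omega_{\sqrt{\rb}e^{i\varphi}}\,d\varphi .
\]
\end{corollary}

Call the parameters \emph{regular} if $f$ has a unique maximizer, and $f'(0)<0$ in case this maximizer is $0$. This holds away from the critical points of \cite{BP}. Let $\epsilon_\beta:=-\partial_\beta(\beta\p)$ be the mean energy per site.

\begin{corollary}[Specific heat and fluctuations of the condensate]\label{C4}\mbox{}\newline
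For regular parameters, the distributions of $N^{-1/2}(\mathrm H_N-N\epsilon_\beta)$ and of $N^{1/2}(N^{-2}B^*B-\rb)$ in the state $\omega_N$ converge, with all moments, to centered Gaussians. Their variances are $-\partial_\beta\epsilon_\beta$ and $\beta^{-1}\partial_\gamma\rb$, respectively. In particular,
\[
\lim_{N\to\infty}\frac{\beta^2}{N}\,\omega_N\big((\mathrm H_N-\omega_N(\mathrm H_N))^2\big)=-\beta^2\partial_\beta\epsilon_\beta .
\]
\end{corollary}

The last identity is the equality $\mathfrak C_\beta=0$, which is assumed in \cite[Section 3.6]{BP}.

\section{Concluding remarks}\label{S4}

\noindent\textbf{1.} The proof of Theorem \ref{T1} does not use the geometry of the lattice. It applies to any Hermitian hopping matrix, with $\|\varepsilon\|_1$ replaced by the operator norm. If the sites are taken to be the pairs of modes $(p\uparrow,-p\downarrow)$ in an energy shell, it contains the bound of \cite{HP} and extends it to positive temperature.

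\medskip\noindent\textbf{2.} For $\varepsilon\neq0$, both $\p_N$ and $\p_N^{\st}$ may contain surface terms much larger than $1/N$. They cancel in the difference, and $\Ec_\beta$ is a bulk quantity.

\medskip\noindent\textbf{3.} If $\varepsilon$ and $\lambda$ are both non--zero, our formulae are not explicit, because they involve the Hubbard model $H_N(c)$. Theorem \ref{T2} eliminates the long--range interaction and leaves this short--range problem. It gives no rate for the remainder $o(1/N)$.

\medskip\noindent\textbf{4.} For $\varepsilon=0$ one could also start from the quasi--spin diagonalization, as Thirring did for the strong coupling BCS model \cite{Th}. We deduce Section \ref{S3} from the general theorem instead.

\section{Mathematical foundations of the general results}\label{S5}

We write $A=(A_1,A_2)$, $|A|^2=A_1^2+A_2^2$ and $J:=[B,B^*]=\sum_x(1-n_x)$. Then
\begin{equation}\label{su2}
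[A_1,A_2]=i\gamma J,\qquad[J,A_1]=2iA_2,\qquad[J,A_2]=-2iA_1 .
\end{equation}
For unit vectors $e\in\mathbb R^2$ one has $\|e\cdot A\|=\varrho N$, where $\varrho:=\sqrt{\gamma/2}$. With $u=\sqrt{2\gamma}\,(\mathrm{Re}\,c,\mathrm{Im}\,c)$ and $V:=\gamma J/(2N)$,
\begin{equation}\label{real}
\mathrm H_N=T_N-\frac{|A|^2}{2N}+V,\qquad H_N(c)=T_N-u\cdot A+\frac N2|u|^2,\qquad\|V\|=\frac\gamma2 .
\end{equation}
If $\langle\cdot\rangle$ is the Gibbs state of a Hamiltonian $K$, its Duhamel product of self--adjoint operators is
\[
(O,O'):=\frac1{\Tr e^{-\beta K}}\int_0^1\Tr\big(e^{-\theta\beta K}Oe^{-(1-\theta)\beta K}O'\big)\,d\theta .
\]
We use the inequalities of Harris \cite{Ha}, see also \cite{BT}:
\begin{equation}\label{Harris}
0\le(O,O)\le\langle O^2\rangle\le(O,O)+\tfrac\beta{12}\langle[O,[K,O]]\rangle .
\end{equation}

\subsection{An interpolation: proof of Theorem \ref{T1}}

Here $N$ is fixed and $\beta<\infty$. Let $s\mapsto F_s$, $s\in[0,1]$, be a continuous, piecewise affine family of even self--adjoint operators. For $s<1$ and $u\in\mathbb R^2$, put $\ell:=(1-s)\beta N$ and
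\[
K_{s,u}:=T_N-\frac{|A|^2}{2N}+\frac{1-s}{2N}|A-Nu|^2+F_s,\qquad
Z(s):=\frac{\ell}{2\pi}\int\Tr e^{-\beta K_{s,u}}\,du .
\]
Expanding the square shows that $Z(s)$ is the average of
\begin{equation}\label{gauss}
\Tr\exp\Big(-\beta\Big(T_N-\frac s{2N}|A|^2-v\cdot A+F_s\Big)\Big)
\end{equation}
over the centered Gaussian vector $v=(1-s)u$, whose components have variance $(1-s)/(\beta N)$. Thus $Z$ extends continuously to $s=1$, and
\begin{equation}\label{ends}
Z(0)=Z_N^{\st}[F_0],\qquad Z(1)=Z_N[F_1-V].
\end{equation}

Fix $s<1$. We denote by $\langle\cdot\rangle$ the Gibbs state of $K_{s,u}$, and by $\E$ the average over $u$ with density proportional to $e^{-\beta G(u)}:=\Tr e^{-\beta K_{s,u}}$. Let $\rho_{N,s}:=\E\langle\cdot\rangle$.

\begin{lemma}[Distribution of the static field]\label{L1}\mbox{}\newline
Let $G_*=G(u_*)$ be the minimum of $G$. Then
\begin{equation}\label{laplace}
1\le e^{\beta G_*}Z(s)\le\big(1+\varrho\sqrt{\ell/2}\big)^2,\qquad
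\E G\le G_*+\frac2\beta\ln\Big(2\big(1+\varrho\sqrt{\ell}/2\big)^2\Big).
\end{equation}
Each moment $\E|u|^p$ is bounded uniformly for $\ell\ge1$ and bounded $\varrho$.
\end{lemma}

\begin{proof}
One has $\nabla G=(1-s)(Nu-\langle A\rangle)$, and $G-(1-s)N|u|^2/2$ is concave. Hence
\begin{equation}\label{G}
\tfrac\ell2(|u|-\varrho)_+^2\le\beta(G(u)-G_*)\le\tfrac\ell2|u-u_*|^2 .
\end{equation}
The first claim follows, because
\[
\frac\ell{2\pi}\int e^{-\ell(|u|-\varrho)_+^2/2}du=1+\varrho\sqrt{\pi\ell/2}+\ell\varrho^2/2 .
\]
In particular, the density of $u$ is at most $\frac\ell{2\pi}e^{-\beta(G-G_*)}$. By (\ref{G}), this bounds the contribution of $|u|>\varrho+1$ to each moment. It also gives $\E e^{\beta(G-G_*)/2}\le2(1+\varrho\sqrt\ell/2)^2$, and Jensen's inequality yields the bound on $\E G$.
\end{proof}

Let $|m\rangle$ be an eigenbasis of $K_{s,u}$, with eigenvalues $e_m$ and Gibbs weights $\pi_m$. Define a positive measure on $\mathbb R\setminus\{0\}$ by
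\[
\sigma_{N,s}:=\frac1N\,\E\sum_{j,m,n}(\pi_m-\pi_n)(e_n-e_m)\,|\langle n|A_j|m\rangle|^2\,\delta_{e_n-e_m},
\]
and put
\[
I_{N,s}(\nu):=\int\frac{\sigma_{N,s}(d\xi)}{\xi^2+\nu^2},\qquad R_N(s):=\int I_{N,s}\,d\kappa_\beta .
\]
Finally, let $\mathcal D(O):=\sum_j[A_j,[O,A_j]]$ and $\Theta_F^2:=\Theta^2+\max_s\|\mathcal D(F_s)\|/(2N)$.

The next lemma uses two classical ideas. Duhamel products are controlled by integration over sources, as in \cite{Bog}. They are then combined with a double commutator, as in the Falk--Bruch inequality \cite{FB}.

\begin{lemma}[Derivative along the interpolation]\label{L2}\mbox{}\newline
For $s<1$ (in the first line, wherever $\partial_sF_s$ exists),
\begin{gather}
\beta^{-1}\partial_s\ln Z(s)=R_N(s)-\rho_{N,s}(\partial_sF_s),\label{der}\\
I_{N,s}(\nu)\le\frac{2\Theta_F^2}{(1-s)\Theta_F^2+\nu^2},\qquad0\le R_N(s)\le\frac{\Theta_F}{2\sqrt{1-s}},\label{dom}\\
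\E\langle|A-Nu|^2\rangle=2N\big(\beta^{-1}(1-s)^{-1}+R_N(s)\big).\label{conc}
\end{gather}
\end{lemma}

\begin{proof}
Expand in the eigenbasis and use $x\coth x-1=\sum_{n\ge1}2x^2/(x^2+\pi^2n^2)$. This gives
\begin{equation}\label{R}
\frac1{2N}\E\sum_j\big(\langle A_j^2\rangle-(A_j,A_j)\big)
=\int\Big(\frac{\beta\xi}2\coth\frac{\beta\xi}2-1\Big)\frac{\sigma_{N,s}(d\xi)}{2\beta\xi^2}=R_N(s).
\end{equation}
Now differentiate the Gaussian average of (\ref{gauss}). By the heat equation, the variance contributes the operator $-(2\beta N)^{-1}\Delta_v$. The Laplacian $\Delta_v$ multiplies (\ref{gauss}) by $\beta^2\sum_j(A_j,A_j)$. Together with (\ref{R}), this proves (\ref{der}).

The identity $\int\partial_{u_j}^2\Tr e^{-\beta K_{s,u}}du=0$ reads
\[
\E(A_j-Nu_j,A_j-Nu_j)=\frac N{\beta(1-s)} .
\]
The difference $\langle O^2\rangle-(O,O)$ does not change when a scalar is added to $O$, so (\ref{conc}) follows. Dropping the terms with $e_m=e_n$ from the Duhamel product, we also get
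\begin{equation}\label{low}
\int\xi^{-2}\,\sigma_{N,s}(d\xi)\le\frac2{1-s}.
\end{equation}

The total mass of $\sigma_{N,s}$ is $N^{-1}\E\langle\mathcal D(K_{s,u})\rangle$. By (\ref{su2}),
\[
\mathcal D(A_j)=-2\gamma A_j,\qquad\mathcal D(|A|^2)=4\gamma^2J^2-4\gamma|A|^2 .
\]
Gaussian integration by parts gives $\E\,v\cdot\langle A\rangle=\frac{1-s}N\E\sum_j(A_j,A_j)$. Therefore
\[
\E\Big\langle\mathcal D\Big(-\frac s{2N}|A|^2-v\cdot A\Big)\Big\rangle\le\frac{2\gamma}N\E\langle|A|^2\rangle\le2\gamma^2N .
\]
Next, $2n_{x,\uparrow}n_{x,\downarrow}=n_x-(n_{x,\uparrow}-n_{x,\downarrow})^2$, and $n_{x,\uparrow}-n_{x,\downarrow}$ commutes with $A$. So, up to terms commuting with $A$, the operator $T_N$ equals $\sum\tau_{xy}a^*_{x,\alpha}a_{y,\alpha}$ with $\tau_{xy}=\varepsilon(y-x)+(\lambda-\mu)\delta_{xy}$. The CAR give
\[
\mathcal D(T_N)=\gamma[B,[T_N,B^*]]+\gamma[B^*,[T_N,B]]
=-4\gamma\sum_{x,y,\alpha}\mathrm{Re}(\tau_{xy})\big(a^*_{x,\alpha}a_{y,\alpha}-\tfrac12\delta_{xy}\big).
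\]
Diagonalizing the matrix $(\mathrm{Re}\,\tau_{xy})$, we find $\|\mathcal D(T_N)\|\le4\gamma N\|\tau\|$. Altogether, the mass of $\sigma_{N,s}$ is at most $2\Theta_F^2$.

Combine this bound with (\ref{low}) by means of
\[
(\xi^2+\nu^2)^{-1}\le\theta^2\xi^{-2}+(1-\theta)^2\nu^{-2},
\]
and minimize over $\theta\in[0,1]$. The result is the first inequality in (\ref{dom}). The second follows because $\int I\,d\kappa_\beta\le\int I\,d\kappa_\infty$ for non--increasing $I\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $F_s=0$. Lemma \ref{L2} gives $0\le\beta^{-1}\ln(Z(1)/Z(0))\le\Theta$. With (\ref{ends}) and $\|V\|=\gamma/2$, this is (\ref{T1a}). The upper bound in (\ref{T1b}) is (\ref{laplace}) at $s=0$. For the lower bound, note that $G$ is radial by gauge invariance. Hence (\ref{G}) gives
\[
\frac{Z_N^{\st}}{Z_N^{\mf}}\ge\beta N\int_{|u_*|}^\infty xe^{-\beta N(x-|u_*|)^2/2}dx=1+|u_*|\sqrt{\pi\beta N/2},
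\]
where $|u_*|=\sqrt{2\gamma}\,|c_N|$.
\end{proof}

\subsection{Macroscopic observables and equilibrium phases}

From now on we assume (\ref{par}). Interactions form a real Lie algebra under the bracket
\[
\{\Phi,\Psi\}_Y:=i\sum_{X\cup X'=Y}[\Phi_X,\Psi_{X'}].
\]
The bracket is summable because even elements with disjoint supports commute. Clearly
\begin{equation}\label{lie}
i[\Phi^{(N)},\Psi^{(N)}]=\{\Phi,\Psi\}^{(N)},\qquad\|\Phi^{(N)}\|\le N\sum_{X\ni0}\|\Phi_X\| .
\end{equation}
Let $F,F'$ be macroscopic, with limit polynomials $P,P'$ in variables labelled by the interactions $\Phi_i,\Psi_j$. By (\ref{lie}) and the Leibniz rule, $iN[F,F']$ is again macroscopic. In commuting variables its limit polynomial is
\begin{equation}\label{poisson}
\sum_{i,j}\partial_iP\,\partial_jP'\,\{\Phi_i,\Psi_j\}.
\end{equation}
This classical structure of space averages is familiar from mean--field theory; see \cite{HL,RW}.

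\begin{lemma}[Existence of phase distributions]\label{L3}\mbox{}\newline
Every sequence of states $\rho_N$ on $\mathcal U_{\Lambda_N}$ has a subsequence with a phase distribution.
\end{lemma}

\begin{proof}
Consider the $C^*$--algebra of bounded sequences modulo null sequences. By (\ref{lie}), the classes of the sequences $\Phi^{(N)}/N$ generate a commutative unital subalgebra. Take a character of this subalgebra, and evaluate it on the space averages of the even local elements. This gives a positive, normalized, translation invariant functional. Extended by zero on odd elements, it is a state $\omega\in\mathcal T$. The character maps $\Phi^{(N)}/N$ to $\omega(\Phi)$, first for $\Phi$ of finite range and then, by (\ref{lie}), for all $\Phi$. Gelfand's theorem now gives
\[
\limsup_{N\to\infty}\|F\|\le\max_{\mathcal T}|\hat F|.
\]
Choose a subsequence along which $\rho_N(F)$ converges for a countable family of $F$ with dense symbols. Then it converges for all $F$. The limit defines a unital contraction $C(\mathcal T)\to\mathbb C$, that is, a probability measure.
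\end{proof}

We need the following standard facts \cite{AM}. The von Neumann entropy $S$ of even states is concave, and subadditive over disjoint regions. On $\mathcal T$, the limit $\tilde S(\omega)=\lim N^{-1}S(\omega|_{\Lambda_N})$ exists and is affine and upper semicontinuous. Consequently $\tilde S(\bar\omega)=\int\tilde S\,d\fm$ if $\bar\omega$ is the barycenter of $\fm$ \cite[Section 4.1]{BR}.

If even states $\rho_N$ have the phase distribution $\fm$, then
\begin{equation}\label{ent}
\limsup N^{-1}S(\rho_N)\le\tilde S(\bar\omega)=\int\tilde S\,d\fm .
\end{equation}
Indeed, tile $\Lambda_N$, up to $o(N)$ sites, by translates of a cube $Q$. Use subadditivity, average over the $|Q|$ positions of the tiling, and use concavity. This bounds the left side by $|Q|^{-1}S(\bar\omega|_Q)$. Then let $Q$ grow.

For states on $\mathcal U_{\Lambda_N}$ put
\[
\fg_N(\rho):=\frac{\rho(T_N)}N-\frac{|\rho(A)|^2}{2N^2}-\frac{S(\rho)}{\beta_NN}.
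\]
Since $-|x|^2/2=\min_u(|u|^2/2-u\cdot x)$, the minimum of $\fg_N$ is $-\p_N^{\mf}$, and it is attained at an even state. One has $\fg_N(\omega|_{\Lambda_N})\to\fg(\omega)$ for $\omega\in\mathcal T$. Conversely, if minimizers of $\fg_N$ have a phase distribution with barycenter $\bar\omega$, then $\liminf\min\fg_N\ge\fg(\bar\omega)$ by (\ref{ent}). Hence
\begin{equation}\label{min}
-\p_N^{\mf}=\min\fg_N\to\min\fg .
\end{equation}

From here on, $F_s$ interpolates affinely between finitely many self--adjoint macroscopic observables, placed at values of $s$ that do not depend on $N$. Then $\|F_s\|$, $\|\partial_sF_s\|$ and $\Theta_F$ are bounded uniformly in $s$ and $N$. For $\omega\in\mathcal T$ put $u_\omega:=(\omega(\fa_1),\omega(\fa_2))$, so that $|u_\omega|^2/2=\gamma|c_\omega|^2$.

\begin{lemma}[The interpolating states are concentrated on $\M$]\label{L4}\mbox{}\newline
Fix $s<1$, and suppose that $\rho_{N,s}$ has the phase distribution $\fm$ along a subsequence. Then $\fm(\M)=1$. If $F(u)$ is a polynomial in $u$ with macroscopic coefficients, then
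\[
\E\langle F(u)\rangle\to\int\hat F(u_\omega)(\omega)\,\fm(d\omega).
\]
\end{lemma}

\begin{proof}
There is a constant $C$ such that
\[
T_N-\frac{|A|^2}{2N}-C\le K_{s,u}\le H_N(c)+C .
\]
By concavity of $S$ and Lemma \ref{L1},
\[
\rho_{N,s}\Big(T_N-\frac{|A|^2}{2N}\Big)-\frac{S(\rho_{N,s})}{\beta_N}\le\E G+C\le G_*+o(N)\le-N\p_N^{\mf}+o(N).
\]
Divide by $N$ and use (\ref{ent}) and (\ref{min}). We obtain $\int\fg\,d\fm\le\min\fg$, which is the first claim.

By (\ref{dom}) and (\ref{conc}), $\E\langle|A/N-u|^2\rangle\to0$. The moments of $u$ are bounded. So the Cauchy--Schwarz inequality allows us to replace the factors $u_j$ in $F(u)$ by $A_j/N$, one at a time. This proves the second claim.
\end{proof}

\subsection{Linear response: proof of Theorem \ref{T2} (i)}

For $\omega\in\mathcal T$ and $s\in[0,1]$ define
\begin{gather*}
\fh:=\ft-u_\omega\cdot\fa,\qquad\Sigma(\Phi,\Psi):=\omega(\{\Phi,\Psi\}),\\
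L_s\Phi:=\{\fh,\Phi\}+s\sum_l\Sigma(\Phi,\fa_l)\,\fa_l .
\end{gather*}
The form $\Sigma$ is antisymmetric. The map $L_s$ will be the linearization at $\omega$ of the dynamics generated by $K_{s,u}$.

\begin{lemma}[Analyticity of the response]\label{L5}\mbox{}\newline
For every $\omega\in\mathcal T$ the limit $\phi=\phi_\omega$ in (\ref{phi}) exists. The equation
\begin{equation}\label{volterra}
\phi_s(t)=\phi(t)+s\int_0^t\phi_s(t')\phi(t-t')\,dt'
\end{equation}
has a solution which is holomorphic in a strip around $\mathbb R$. With $C$ independent of $s$ and $\omega$,
\begin{equation}\label{taylor}
\phi_s^{(p)}(0)_{jk}=\Sigma(L_s^p\fa_j,\fa_k),\qquad\|\phi_s^{(p)}(0)\|\le C^{p+1}p!\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi^N$ be the entire function under the limit in (\ref{phi}), and let $O(t)$ denote the corresponding evolution of $O$. The terms of $\fh$ involve at most two sites. By induction, the terms of $L_0^p\fa_j$ involve at most $p+1$ sites, and
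\[
\sum_{X\subset\Lambda_N}\|(L_0^p\fa_j)_X\|\le C^{p+1}p!\,N .
\]
Next we prove a simple bound of Lieb--Robinson type. For an even self--adjoint $O\in\mathcal U_X$, let $y(t):=\sum_{x,\alpha}\|[O,a_{x,\alpha}(t)]\|$. Then $y(0)\le4|X|\,\|O\|$. The commutator $[H_N(c_\omega),a_{x,\alpha}]$ is a linear term with coefficients $\varepsilon$, plus a polynomial in the generators at $x$. Gronwall's lemma therefore gives $y(t)\le y(0)e^{C|t|}$. It follows that
\[
\|[O(t),A_k]\|=\|[O,A_k(-t)]\|\le C|X|\,\|O\|e^{C|t|}.
\]

These two estimates give $\|\partial_t^p\phi^N(t)\|\le C^{p+1}p!\,e^{C|t|}$ for real $t$. So the $\phi^N$ are locally bounded on a fixed strip, uniformly in $N$ and $\omega$. By (\ref{lie}), their derivatives at $0$ converge to $\Sigma(L_0^p\fa_j,\fa_k)$. By Montel's theorem, $\phi^N$ converges on the strip to a holomorphic function $\phi$.

The Neumann series of the Volterra equation (\ref{volterra}), with integrals along segments, converges locally uniformly on the strip. Cauchy's estimate gives the inequality in (\ref{taylor}). Differentiating (\ref{volterra}), we get
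\[
\phi_s^{(p)}(0)=\phi^{(p)}(0)+s\sum_{q<p}\phi_s^{(q)}(0)\,\phi^{(p-1-q)}(0).
\]
The matrices $\Sigma(L_s^p\fa_j,\fa_k)$ satisfy the same recursion, because $L_s^p-L_0^p=\sum_{q<p}L_0^{p-1-q}(L_s-L_0)L_s^q$.
\end{proof}

The next lemma is a version of Thouless' observation that stability of a mean--field solution makes the RPA frequencies real \cite{Thou}.

\begin{lemma}[Stability]\label{L6}\mbox{}\newline
Let $\omega\in\M$. Then $\omega(\{\fh,\Phi\})=0$ for all interactions $\Phi$. For $s\in[0,1]$ the form $Q_s(\Phi,\Psi):=\Sigma(L_s\Phi,\Psi)$ is symmetric and positive semidefinite, and $L_s$ is antisymmetric with respect to it.
\end{lemma}

\begin{proof}
The states $\rho_\theta:=\omega(e^{i\theta\Phi^{(N)}}\cdot\,e^{-i\theta\Phi^{(N)}})$ on $\mathcal U_{\Lambda_N}$ all have the same entropy. By (\ref{min}), $\fg_N(\rho_\theta)\ge\fg_N(\rho_0)-o(1)$. Expand in $\theta$. By (\ref{lie}), the third order remainder is bounded uniformly in $N$. Letting $N\to\infty$ gives
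\[
\theta\,\omega(\{\Phi,\fh\})+\frac{\theta^2}2\Big(\omega(\{\Phi,\{\Phi,\fh\}\})-\sum_l\Sigma(\Phi,\fa_l)^2\Big)+O(|\theta|^3)\ge0 .
\]
Hence the coefficient of $\theta$ vanishes, and the expression in large parentheses, which is $Q_1(\Phi,\Phi)$, is non--negative. Now
\[
Q_s(\Phi,\Psi)=Q_0(\Phi,\Psi)-s\sum_l\Sigma(\Phi,\fa_l)\Sigma(\Psi,\fa_l).
\]
By the Jacobi identity, $Q_0(\Phi,\Psi)-Q_0(\Psi,\Phi)=\omega(\{\fh,\{\Phi,\Psi\}\})=0$. So $Q_s$ is symmetric and $Q_s\ge Q_1\ge0$. Finally, $Q_s(\Phi,L_s\Psi)=\Sigma(L_s\Phi,L_s\Psi)$ is antisymmetric in $\Phi$ and $\Psi$.
\end{proof}

\begin{lemma}[The RPA determinant]\label{L7}\mbox{}\newline
For $s\in[0,1]$ and $\omega\in\M$ there is a unique positive measure $\sigma_{s,\omega}$ on $\mathbb R$ with
\begin{equation}\label{mom}
(-i)^p\int\xi^p\,\sigma_{s,\omega}(d\xi)=\sum_j\Sigma(L_s^{p+1}\fa_j,\fa_j),\qquad p\ge0 .
\end{equation}
It is weakly continuous in $(s,\omega)$. The matrix $\chi_\omega(\nu)$ exists for $\nu>0$, and
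\begin{gather}
I_{s,\omega}(\nu):=\int\frac{\sigma_{s,\omega}(d\xi)}{\xi^2+\nu^2}\le\min\Big\{\frac2{1-s},\frac C{\nu^2}\Big\},\label{dom2}\\
\det(1-\chi_\omega(\nu))=\exp\Big(-\int_0^1I_{s,\omega}(\nu)\,ds\Big).\label{det}
\end{gather}
\end{lemma}

\begin{proof}
Complexify the space of interactions. By Lemma \ref{L6}, $iL_s$ is symmetric for the positive semidefinite Hermitian form $Q_s(\bar\Phi,\Psi)$. Let $w\in\mathbb C^2$. By Hamburger's theorem, the numbers $Q_s(\bar w\cdot\fa,(iL_s)^p\,w\cdot\fa)$ are the moments of a positive measure $\sigma^w$. By (\ref{taylor}), this measure has an exponential moment. So it is unique and its Fourier transform is real analytic. Comparing Taylor coefficients at $0$, we get
\begin{equation}\label{fourier}
\sum_{j,k}w_j\bar w_k\,\phi_s'(t)_{jk}=\int e^{-it\xi}\,\sigma^w(d\xi)\qquad\text{for all }t\in\mathbb R .
\end{equation}
Put $\sigma_{s,\omega}:=\sigma^{(1,0)}+\sigma^{(0,1)}$. Its moments are continuous in $(s,\omega)$ and determine it. This gives the weak continuity.

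By (\ref{fourier}) and polarization, $\phi_s'$ is bounded. So $\phi_s$ has a Laplace transform $\chi_s(\nu)$ for all $\nu>0$, and $\chi:=\chi_0=\chi_\omega$. Equation (\ref{volterra}) becomes
\[
(1+s\chi_s)(1-s\chi)=1,\qquad\chi_s=\chi(1-s\chi)^{-1},\qquad s\in[0,1].
\]
In particular $1-s\chi$ is invertible, also for $s=1$. For real $w$ one has $w\cdot\phi_s(0)w=0$, and (\ref{fourier}) gives
\[
w\cdot\chi_s(\nu)w=\int\frac{\sigma^w(d\xi)}{\xi^2+\nu^2}\ge0 .
\]
Hence $I_{s,\omega}=\tr\chi_s=-\partial_s\ln\det(1-s\chi)$, which proves (\ref{det}).

The bound $C/\nu^2$ comes from the total mass. For the other bound, take $w'\in\mathbb R^2$ and $w:=(1-\chi)w'$. Then $w'=(1+\chi_1)w$, so $w\cdot w'\ge|w|^2$, and therefore $|\chi w'|=|w'-w|\le|w'|$. Thus $\|\chi\|\le1$ and $\|\chi_s\|\le(1-s)^{-1}$.
\end{proof}

Put $R(s,\omega):=\int I_{s,\omega}\,d\kappa_\beta$. By Lemma \ref{L7}, $R$ is continuous on $[0,1)\times\M$, and
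\begin{equation}\label{ER}
0\le R(s,\omega)\le\frac C{\sqrt{1-s}},\qquad\Ec_\beta=\hat V-\int_0^1R(s,\cdot)\,ds .
\end{equation}
Together with (\ref{det}), this proves Theorem \ref{T2} (i).

\subsection{Exactness of the RPA: proof of Theorem \ref{T2} (ii)}

\begin{lemma}[Limit of the derivative]\label{L8}\mbox{}\newline
In the situation of Lemma \ref{L4}, $R_N(s)\to\int R(s,\omega)\,\fm(d\omega)$.
\end{lemma}

\begin{proof}
Let $\mathcal L:=i[K_{s,u},\cdot\,]=iN[K_{s,u}/N,\cdot\,]$. The definition of $\sigma_{N,s}$ gives
\begin{equation}\label{momN}
(-i)^p\int\xi^p\,\sigma_{N,s}(d\xi)=\sum_j\E\big\langle iN[\mathcal L^{p+1}(A_j/N),A_j/N]\big\rangle .
\end{equation}
The observable on the right is a polynomial in $u$ with macroscopic coefficients. By Lemma \ref{L4}, we only need its symbol at $\omega\in\M$ and $u=u_\omega$. Fix such a pair $(\omega,u)$.

For a macroscopic $F$ with limit polynomial $P$ in the variables $\Psi_j$, define its gradient
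\[
dF:=\sum_j\partial_jP\big(\omega(\Psi_1),\dots,\omega(\Psi_k)\big)\,\Psi_j ,
\]
which is a complex interaction. By (\ref{poisson}), the symbol of $iN[F,F']$ at $\omega$ is $\Sigma(dF,dF')$. The term $F_s/N$ of $K_{s,u}/N$ has limit polynomial zero. So, again by (\ref{poisson}), the limit polynomial of $\mathcal LF$ is
\[
\sum_j\partial_jP\cdot\Big(\{\ft,\Psi_j\}-\sum_l\big(s\fa_l+(1-s)u_l\big)\cdot\{\fa_l,\Psi_j\}\Big).
\]
Take its gradient, keeping $u$ fixed. The terms with second derivatives of $P$ contain the factor $\omega(\{\fh,\Psi_j\})$, which vanishes by Lemma \ref{L6}. The other terms give
\[
d(\mathcal LF)=\{\fh,dF\}-s\sum_l\omega(\{\fa_l,dF\})\,\fa_l=L_s\,dF .
\]
By induction, the symbol of the observable in (\ref{momN}) is $\Sigma(L_s^{p+1}\fa_j,\fa_j)$.

By (\ref{mom}), all moments of $\sigma_{N,s}$ therefore converge to those of $\int\sigma_{s,\omega}\,\fm(d\omega)$. This measure is determined by its moments, because of (\ref{taylor}). So the convergence is weak, and
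\[
I_{N,s}(\nu)\to\int I_{s,\omega}(\nu)\,\fm(d\omega),\qquad\nu>0 .
\]
These functions are monotone and the limit is continuous, so the convergence is locally uniform. Moreover $\kappa_{\beta_N}\to\kappa_\beta$ vaguely on $(0,\infty)$. By (\ref{dom}) and (\ref{dom2}), the contributions of small and of large $\nu$ are uniformly small. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
We choose $F_s$ so that the two terms in (\ref{der}) nearly cancel. Write $\|\cdot\|_{\mathcal M}$ for the maximum norm on $\M$, and let $\delta>0$. By (\ref{ER}), the continuity of $R$ and the density of symbols, there is a step function $s\mapsto W_s$, with finitely many self--adjoint macroscopic values, such that
\[
\int_0^1\|R(s,\cdot)-\hat W_s\|_{\mathcal M}\,ds<\delta .
\]
Put
\[
D:=F'+V-F-\int_0^1W_s\,ds,\qquad F_s:=F+\int_0^s(W_{s'}+D)\,ds' .
\]
By (\ref{ends}), $Z(0)=Z_N^{\st}[F]$ and $Z(1)=Z_N[F']$. By (\ref{ER}),
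\[
\|\hat D\|_{\mathcal M}\le\|\hat F'+\Ec_\beta-\hat F\|_{\mathcal M}+\delta .
\]
Equation (\ref{der}) gives
\[
N\big(\p_N[F']-\p_N^{\st}[F]\big)=\int_0^1\big(R_N(s)-\rho_{N,s}(W_s+D)\big)\,ds .
\]
Fix $s<1$. Lemmata \ref{L3}, \ref{L4} and \ref{L8}, applied to a subsequence realizing the upper limit, give
\[
\limsup_{N\to\infty}|R_N(s)-\rho_{N,s}(W_s+D)|\le\|R(s,\cdot)-\hat W_s\|_{\mathcal M}+\|\hat D\|_{\mathcal M}.
\]
By (\ref{dom}), the integrand is bounded by $C(1-s)^{-1/2}$ uniformly in $N$. Fatou's lemma yields the claimed inequality up to $2\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Lemma \ref{L4} with $s=0$ and $F_s=0$ shows that $\fm^{\st}(\M)=1$. Let $F$ be self--adjoint and macroscopic. By (\ref{lie}),
\[
\|[F,[\mathrm H_N,F]]\|\le C/N,\qquad\|[F,[H_N(c),F]]\|\le C(1+|c|)/N .
\]
Lemma \ref{L10} and the moment bound of Lemma \ref{L1} therefore give
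\begin{equation}\label{rew}
\frac{Z_N[F]}{Z_N}=\omega_N(e^{-\beta F})+o(1),\qquad
\frac{Z_N^{\st}[F]}{Z_N^{\st}}=\omega_N^{\st}(e^{-\beta F})+o(1).
\end{equation}
Approximating the exponential by polynomials, we see that the second ratio tends to $\int e^{-\beta\hat F}d\fm^{\st}$. Now let $\hat F$ approximate $\hat F'+\Ec_\beta$ uniformly on $\M$. Theorem \ref{T2} (ii) gives, for every self--adjoint macroscopic $F'$,
\[
\frac{Z_N[F']}{Z_N^{\st}}\to\int e^{-\beta(\hat F'+\Ec_\beta)}\,d\fm^{\st}.
\]
The case $F'=0$ is the limit stated in the corollary. By (\ref{rew}), any phase distribution $\fm$ of a further subsequence of $\omega_N$ satisfies
\[
\int e^{-\beta\hat F'}d\fm=\int e^{-\beta(\hat F'+\Ec_\beta)}d\fm^{\st}\Big/\int e^{-\beta\Ec_\beta}d\fm^{\st}.
\]
Since symbols are dense, this determines $\fm$. Lemma \ref{L3} completes the proof.
\end{proof}

\section{Analysis of the variational problem at strong coupling}\label{S6}

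We now prove the results of Section \ref{S3}. For $\varepsilon=0$ the trace in $Z_N^{\st}$ factorizes, and
\begin{equation}\label{Zst}
Z_N^{\st}=\beta\gamma N\,e^{\beta N\p}\int_0^\infty e^{\beta N(f(r)-f(\rb))}\,dr .
\end{equation}

\noindent\textbf{1.} We first refine \cite[Lemma 7.1]{BP} so as to count multiplicities.

\begin{lemma}[Zeros of $f'$]\label{L9}\mbox{}\newline
The function $f'$ has at most two zeros in $[0,\infty)$, counted with multiplicity.
\end{lemma}

\begin{proof}
The variable $z=\beta^2g_r^2$ is affine in $r$, and $f'(r)=\gamma\psi(z)/(b+\cosh\sqrt z)$, where
\[
\psi(z):=-b+\sum_{n\ge0}\frac{\beta\gamma/2-(2n+1)}{(2n+1)!}\,z^n .
\]
If $\beta\gamma\le6$, then $\psi'<0$ on $(0,\infty)$ and $\psi''(0)<0$. If $\beta\gamma>6$, then $\psi'(0)>0$ and the coefficients of $\psi'$ change sign once. So $z^{-m}\psi'(z)$ has a strictly negative derivative on $(0,\infty)$ for a suitable $m$. In both cases $\psi'$ has at most one zero in $[0,\infty)$, counted with multiplicity. Rolle's theorem gives the claim.
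\end{proof}

A positive maximizer of $f$ is a zero of $f'$ of odd order, hence a simple zero. There is at most one positive maximizer, since two of them would enclose a third zero. If $0$ and $\rb>0$ are both maximizers, then $f'$ has two positive zeros, so $f'(0)<0$. If $\rb=0$, then $k\le3$ and $f^{(k)}(0)<0$.

\medskip\noindent\textbf{2.} Since $f(r)=-\gamma r+O(\sqrt r)$ at infinity, Laplace's method applies to (\ref{Zst}). It gives
\begin{equation}\label{lap}
Z_N^{\st}e^{-\beta N\p}\sim
\begin{cases}
\gamma\,\big(2\pi\beta N/|f''(\rb)|\big)^{1/2},&\rb>0,\\[1mm]
\gamma\,\Gamma(1+1/k)\big(k!/|f^{(k)}(0)|\big)^{1/k}(\beta N)^{1-1/k},&\rb=0 .
\end{cases}
\end{equation}
At a first order transition, a neighborhood of $r=0$ contributes only $O(1)$ to the first line. So, in all cases, the static distribution of $c$ converges to the uniform measure on the circle $|c|^2=\rb$.

In the product states $\omega_c$, the variance of $\Phi^{(N)}/N$ is $O(1/N)$ uniformly in $c$. Hence $\omega_N^{\st}$ has a phase distribution, namely the uniform measure on the gauge orbit $\{\omega_c:|c|^2=\rb\}$. The function $\Ec_\beta$ is constant on this orbit. By Corollary \ref{C2}, $\omega_N$ has the same phase distribution. Since $\omega_N$ is even and permutation invariant, Corollary \ref{C3} follows.

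\medskip\noindent\textbf{3.} We compute $\Ec_\beta(\omega_c)$ for $c=\sqrt{\rb}$. The Euler--Lagrange equation says that $c_{\omega_c}=c$. Put $g:=g_{\rb}$. Use Pauli matrices on the span of the doubly occupied and the empty state of one site, extended by zero to the singly occupied states. The one--site terms of $A_1$ and $A_2$ are $\varrho\sigma^x$ and $-\varrho\sigma^y$. On this span the one--site Hamiltonian is, up to a constant,
\[
-g(\sin\vartheta\,\sigma^x+\cos\vartheta\,\sigma^z),\qquad g\cos\vartheta=\mu-\lambda,\quad g\sin\vartheta=\gamma c .
\]
The quasi--spin precesses with frequency $2g$ around the axis $(\sin\vartheta,0,\cos\vartheta)$. Its mean points along this axis and has length $M:=\sinh(\beta g)/(b+\cosh(\beta g))$. Therefore $\omega_c(n_0)-1=M\cos\vartheta$ and
\[
\phi_{\omega_c}(t)=\gamma M\begin{pmatrix}\cos^2\vartheta\,\sin2gt&\cos\vartheta\,\cos2gt\\-\cos\vartheta\,\cos2gt&\sin2gt\end{pmatrix}.
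\]
(If $g=0$, then $M=0$ and $\vartheta$ is irrelevant.) Taking the Laplace transform, we find
\[
\det(1-\chi_{\omega_c}(\nu))=\frac{\nu^2+(2g-\gamma M)(2g-\gamma M\cos^2\vartheta)}{\nu^2+4g^2}.
\]
If $\rb>0$, the equation $f'(\rb)=0$ reads $\gamma M=2g$. The numerator is then $\nu^2$, and $\frac\gamma2M\cos\vartheta=\mu-\lambda$. If $\rb=0$, the numerator is $\nu^2+4(\mu-\lambda-\eta)^2$, and $\frac\gamma2M\cos\vartheta=\eta$. Euler's product $\shc x=\prod_{n\ge1}(1+x^2/(\pi n)^2)$ gives
\[
e^{-\beta\Ec_\beta(\omega_c)}=
\begin{cases}
e^{\beta(\mu-\lambda)}\shc(\beta g),&\rb>0,\\[1mm]
e^{\beta\eta}\shc(\beta(\mu-\lambda))/\shc(\beta(\mu-\lambda-\eta)),&\rb=0 .
\end{cases}
\]
Together with (\ref{lap}) and Corollary \ref{C2}, this proves Theorem \ref{T3}.

\medskip\noindent\textbf{4.} Suppose that the parameters are regular. By step 1 and the implicit function theorem, nearby parameters are regular as well, $\rb$ and $\p$ are real analytic there, and (\ref{lap}) holds locally uniformly. Corollary \ref{C2} allows parameters that depend on $N$. So $Z_Ne^{-\beta N\p}$ changes only by a factor $1+o(1)$ if the parameters are shifted by $o(1)$.

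For $\theta\in\mathbb R$, replace $\beta$ by $\beta-\theta N^{-1/2}$ and expand $\beta\p$ to second order. This gives
\[
\omega_N\big(e^{\theta N^{-1/2}(\mathrm H_N-N\epsilon_\beta)}\big)\to e^{-\theta^2\partial_\beta\epsilon_\beta/2}.
\]
Next, $B^*B$ commutes with $\sum_xn_x$ and with each $n_{x,\uparrow}-n_{x,\downarrow}$, hence with $\mathrm H_N$. Also $\partial_\gamma\p=\rb$, because $\gamma M=2g$ when $\rb>0$. Replacing $\gamma$ by $\gamma+\theta\beta^{-1}N^{-1/2}$ thus gives
\[
\omega_N\big(e^{\theta N^{1/2}(N^{-2}B^*B-\rb)}\big)\to e^{\theta^2\partial_\gamma\rb/(2\beta)}.
\]
Convergence of moment generating functions on $\mathbb R$ implies convergence in law and convergence of all moments. This proves Corollary \ref{C4}.

\section{Appendix: a trace estimate}\label{S7}

\begin{lemma}[Bounded perturbations with a small double commutator]\label{L10}\mbox{}\newline
For self--adjoint matrices $H$ and $F$,
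\[
\big|\Tr e^{-\beta(H+F)}-\Tr(e^{-\beta F}e^{-\beta H})\big|
\le\beta e^{\beta\|F\|}\Big(\frac\beta{12}\|[F,[H,F]]\|\Big)^{1/2}\Tr e^{-\beta H}.
\]
\end{lemma}

\begin{proof}
Let $O_\theta:=e^{-(1-\theta)\beta F}$. In the Gibbs state of $H+\theta F$, put $q(O,O'):=\frac12\langle OO'+O'O\rangle-(O,O')$. Then
\[
\partial_\theta\Tr\big(O_\theta e^{-\beta(H+\theta F)}\big)=\beta\,q(F,O_\theta)\Tr e^{-\beta(H+\theta F)}.
\]
By (\ref{Harris}), the form $q$ is positive semidefinite, $q(O_\theta,O_\theta)\le\|O_\theta\|^2$, and $q(F,F)\le\frac\beta{12}\|[F,[H,F]]\|$. Apply the Cauchy--Schwarz inequality and integrate over $\theta\in[0,1]$.
\end{proof}

\end{document}
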